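\documentclass[reqno,12pt]{amsart}

\usepackage[letterpaper,textwidth=15cm,textheight=22cm,top=1in,hcentering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}

\title[Distinct products and Khintchin averages]{Distinct Products and Open-Set Obstructions for Khintchin Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A45; Secondary 11K06, 11B83}
\keywords{Khintchin averages, translated powers, distinct subset products, pairwise independence}

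\begin{document}

\begin{abstract}
Let \(\lambda_n=a^{p(n)}+f(n)\) be positive integers for which the errors
\(\log(1+f(n)a^{-p(n)})\) are eventually non-zero and decrease geometrically
in modulus. Guo and Zhang deduced from Bourgain's entropy theorem that such a
sequence is not \(L^\infty\)-Khintchin. We give a short elementary proof,
based on Chebyshev's inequality and the identity
\(\binom{2r+1}{r}=\binom{2r+1}{r+1}\).

The proof constructs open sets of arbitrarily small measure which
\((\lambda_nx)\) visits with upper frequency at least a fixed positive
constant, for almost every \(x\). It applies whenever the terms indexed by a
set of positive upper density have distinct subset products.
\end{abstract}

\maketitle

\section{Introduction}

We consider averages of a function along integer dilates of a point of the
circle. Write \(m\) for Lebesgue measure on \(\T=\R/\Z\), and let
\(\N=\{1,2,\dots\}\). A sequence \(\lambda=(\lambda_n)_{n\ge1}\) in \(\N\)
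determines the averages
\[
  A_N^\lambda g(x)=\frac1N\sum_{n\le N}g(\lambda_nx),\qquad x\in\T.
\]
The sequence is called \(L^q\)-Khintchin if \(A_N^\lambda g\to\int g\,dm\)
almost everywhere for each \(g\in L^q(\T)\).

For distinct \(\lambda_n\) and Riemann integrable \(g\), this convergence is
due to Weyl \cite{Weyl}. Khintchine's conjecture \cite{Khintchine} that it
extends to indicators of measurable sets when \(\lambda_n=n\) was refuted by
Marstrand \cite{Marstrand}. Other counterexamples were given by Bourgain
\cite{Bourgain} and by Quas and Wierdl \cite{QW}.

In the positive direction, \((a^n)\) is \(L^1\)-Khintchin for each integer
\(a\ge2\), by work of Raikov \cite{Raikov} and Riesz \cite{Riesz}. Nair
\cite{Nair} proved the same for finitely generated multiplicative
semigroups, listed in increasing order.

A question of Fan, Fan, Queff\'elec and Queff\'elec asks whether the property
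survives translation, for example from \((2^n)\) to \((2^n+1)\); see
\cite[Section~1]{GZ}. Guo and Zhang showed that it does not. We give a new
proof of their main result \cite[Theorem~1.1]{GZ}.

\begin{theorem}[Guo--Zhang]\label{thm:main}
Fix an integer \(a\ge2\) and an eventually increasing, eventually
non-negative polynomial \(p\in\Z[n]\). Consider positive integers
\(\lambda_n=a^{p(n)}+f(n)\), with \(f(n)\in\Z\), and set
\(\theta_n=\log(1+f(n)a^{-p(n)})\). Suppose that there are \(\rho\in(0,1)\)
and \(n_0\) with
\begin{equation}\label{eq:decay}
  0<\abs{\theta_{n+1}}\le\rho\abs{\theta_n}\qquad(n\ge n_0).
\end{equation}
Then \(\lambda\) is not \(L^\infty\)-Khintchin, and hence not
\(L^1\)-Khintchin.

The same conclusion holds for each positive tail of \((a^{p(n)}+c)\), where
\(c\) is any non-zero integer.
\end{theorem}

Among the examples are \(2^n+1\), \(2^{n^2}+1\), and \(a^n\pm b^n\) with
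\(a>b\ge1\). Under \eqref{eq:decay} the proof gives more: there is a constant
\(\kappa>0\) and there are open sets \(U\) of arbitrarily small measure with
\(\limsup_NA_N^\lambda\one_U\ge\kappa\) almost everywhere.

The idea is to find finite sets \(F,G\subset\N\), with \(G\) much larger than
\(F\), such that every \(k\in G\) has \(k/\lambda_n\in F\) for a fixed
proportion of the indices \(n\) in some initial segment. For a suitable arc
\(I\), most points \(x\) have \(kx\in I\) for some \(k\in G\), while few
points \(y\) have \(jy\in I\) for some \(j\in F\). The identity
\(kx=(k/\lambda_n)(\lambda_nx)\) then puts many of the points \(\lambda_nx\)
in this small set.

Several ingredients come from earlier work. Building an open counterexample
from such a pair of finite sets goes back to Marstrand \cite{Marstrand}. Our
\(F\) and \(G\) are made from the Boolean layers which serve as Fourier
frequencies in \cite[Section~3]{GZ}, and the use of logarithms along an
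arithmetic progression is taken from \cite[Section~5]{GZ}. The choice of \(I\)
rests on the pairwise independence familiar from inhomogeneous Diophantine
approximation \cite[Chapter~VII]{Cassels}, and is in the spirit of Stein's
random translations \cite{Stein}. There is also a related line of work which we
do not use. Quas and Wierdl \cite[Lemma~5.1]{QW} transfer maximal inequalities
between dilations by \(\lambda_n\) and shifts by \(\log\lambda_n\). Modulo
\(\log a\), our shifts tend to zero, and divergence for such shifts was proved
by Bourgain \cite{Bourgain} and, by a direct construction, by Karagulyan
\cite{Karagulyan}.

The simplification comes from counting the layers and working with an
indicator function. This removes the entropy theorem, together with the
Gaussian estimates behind it, and needs no transference principle. It also
shortens the arithmetic. To separate averages in \(L^2\), Guo and Zhang must
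control the product of every \(\lambda_n\) in the average with every frequency.
For a lower bound on an average of non-negative terms, unwanted terms can
simply be dropped.

Section~\ref{sec:arc} chooses the arc. Section~\ref{sec:criterion} constructs
the open set from distinct subset products. Section~\ref{sec:log} finds such
products under \eqref{eq:decay} and completes the proof of
Theorem~\ref{thm:main}.

\section{Random arcs and covering}\label{sec:arc}

Recall that \(x\mapsto kx\) preserves \(m\) for every non-zero integer \(k\).

\begin{lemma}[covering arc]\label{lem:arc}
Let \(G\subset\N\) be finite and non-empty, and let \(0<\delta<1\). There is
an open arc \(I\subset\T\) of length \(\delta\) such that
\[
  m\{x:kx\notin I\text{ for all }k\in G\}\le\frac1{\delta\,\#G}.
\]
\end{lemma}

\begin{proof}
Choose \((x,t)\) uniformly in \(\T^2\). Each event \(kx-t\in(0,\delta)\) has
probability \(\delta\). These events are pairwise independent: for
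\(k\ne\ell\), the substitution \(u=kx-t\) gives the joint probability
\[
  \int_\T\one_{(0,\delta)}(u)
  \int_\T\one_{(0,\delta)}\bigl(u+(\ell-k)x\bigr)\,dx\,du=\delta^2.
\]
So the number \(Z(x,t)\) of \(k\in G\) for which the event occurs has mean
\(\delta\,\#G\) and variance at most \(\delta\,\#G\). By Chebyshev's
inequality, \(Z=0\) with probability at most \(1/(\delta\,\#G)\). By Fubini's
theorem, the same bound holds for \(m\{x:Z(x,t)=0\}\) for some \(t\). Take
\(I=t+(0,\delta)\).
\end{proof}

\section{The distinct-product criterion}\label{sec:criterion}

For finite \(S\subset\N\), put \(\Lambda_S=\prod_{n\in S}\lambda_n\), the
empty product being \(1\).

\begin{definition}[distinct products]
The sequence \(\lambda\) has \emph{distinct products on} \(P\subset\N\) if
\(\Lambda_S\ne\Lambda_T\) whenever \(S\) and \(T\) are different finite
subsets of \(P\).
\end{definition}

\begin{theorem}[distinct-product criterion]\label{thm:criterion}
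Let \(\lambda\) be a sequence of positive integers with distinct products on
\(P\), where
\[
  \limsup_{N\to\infty}\frac{\#(P\cap[1,N])}{N}>\eta>0.
\]
For every \(\eps>0\) there is an open set \(U\subset\T\) with \(m(U)<\eps\) and
\[
  \limsup_{N\to\infty}A_N^\lambda\one_U(x)\ge\eta/2
  \qquad\text{for a.e. }x.
\]
Taking \(\eps=\eta/2\) shows that \(\lambda\) is not \(L^\infty\)-Khintchin.
\end{theorem}

\begin{proof}
By the density assumption, we can successively choose integers
\(0=N_0<N_1<\cdots\) and blocks \(B_i\subset P\cap(N_{i-1},N_i]\) of odd size
\[
  \#B_i=2r_i+1\ge\eta N_i.
\]

Fix \(d\ge2\), and consider subsets \(S\) of the union of the \(d^4\) blocks
\(B_i\) with \(d<i\le d+d^4\). Let \(F\) consist of the products \(\Lambda_S\)
for which \(S\) has exactly \(r_i\) elements in each of these blocks \(B_i\).
Define \(G_i\) in the same way, except that \(S\) has \(r_i+1\) elements in the
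one block \(B_i\). Since the products are distinct and
\(\binom{2r_i+1}{r_i+1}=\binom{2r_i+1}{r_i}\), the sets \(G_i\) are pairwise
disjoint and each has \(\#F\) elements. Their union \(G\) therefore has
\(d^4\,\#F\) elements.

Take the arc \(I\) given by Lemma~\ref{lem:arc} for \(G\) and
\(\delta=1/(d^2\,\#F)\), and put
\[
  U_d=\{y:jy\in I\text{ for some }j\in F\},\qquad
  X_d=\{x:kx\notin I\text{ for all }k\in G\}.
\]
Then \(U_d\) is open, and
\[
  m(U_d)\le\delta\,\#F=d^{-2},\qquad
  m(X_d)\le\frac1{\delta\,\#G}=d^{-2}.
\]

Let \(x\notin X_d\). Then \(\Lambda_Sx\in I\) for some \(i>d\) and some
\(\Lambda_S\in G_i\). For each of the \(r_i+1\) indices \(n\in S\cap B_i\),
\[
  \Lambda_{S\setminus\{n\}}\in F
  \qquad\text{and}\qquad
  \Lambda_{S\setminus\{n\}}\cdot\lambda_nx=\Lambda_Sx\in I,
\]
so \(\lambda_nx\in U_d\). These indices are at most \(N_i\). Hence
\begin{equation}\label{eq:large}
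  A_{N_i}^\lambda\one_{U_d}(x)\ge\frac{r_i+1}{N_i}\ge\frac\eta2,
  \qquad\text{where }N_i>d.
\end{equation}

Finally, let \(U=\bigcup_{d\ge D}U_d\), with \(D\ge2\) so large that
\(\sum_{d\ge D}d^{-2}<\eps\). By the Borel--Cantelli lemma, almost every \(x\)
lies outside \(X_d\) for all large \(d\). For such \(x\), \eqref{eq:large}
gives \(A_N^\lambda\one_U(x)\ge\eta/2\) for arbitrarily large \(N\).
\end{proof}

The averages cannot converge almost everywhere to any other limit either.
Indeed, for \(\eps=\eta/2\), Fatou's lemma gives
\(\int\liminf_NA_N^\lambda\one_U\,dm\le m(U)<\eta/2\), so the lower and upper
limits differ on a set of positive measure.

\section{Logarithmic separation}\label{sec:log}

It remains to find a set \(P\) of positive density.

\begin{lemma}[products along a progression]\label{lem:log}
Suppose that \(\log\lambda_n=\nu_n\log a+\theta_n\), where \(a>1\),
\(\nu_n\in\Z\), and \((\theta_n)\) satisfies \eqref{eq:decay}. Then
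\(\lambda\) has distinct products on \(L\N\) for some \(L\in\N\).
\end{lemma}

\begin{proof}
Choose \(L\ge n_0\) with \(\rho^L\le1/2\) and \(2\abs{\theta_L}\le\log a\).
For different finite sets \(S,T\subset L\N\),
\[
  \log\Lambda_S-\log\Lambda_T\in\sigma+\Z\log a,
  \qquad
  \sigma=\sum_{n\in S\setminus T}\theta_n-\sum_{n\in T\setminus S}\theta_n.
\]
Let \(s\) be the least index occurring in \(\sigma\). We have
\(\theta_s\ne0\) and \(\abs{\theta_{s+jL}}\le2^{-j}\abs{\theta_s}\) for
\(j\ge1\). The finitely many other terms of \(\sigma\) thus have total modulus
less than \(\abs{\theta_s}\), and
\[
  0<\abs\sigma<2\abs{\theta_s}\le2\abs{\theta_L}\le\log a.
\]
Hence \(\sigma\notin\Z\log a\), and \(\Lambda_S\ne\Lambda_T\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:log} with \(\nu_n=p(n)\), and then
Theorem~\ref{thm:criterion} with \(P=L\N\) and \(\eta=1/(2L)\). This proves
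the first assertion, and also the stronger statement in the introduction, with
\(\kappa=1/(4L)\).

Now take a positive tail of \((a^{p(n)}+c)\). After replacing \(p(n)\) by a
shift \(p(n+h)\), we may assume that it starts at \(n=1\). If \(p\) is not
constant, then \(p(n+1)\ge p(n)+1\) for large \(n\), and
\(\theta_n\sim ca^{-p(n)}\). So \(\theta_n\) is eventually non-zero and
\(\limsup_n\abs{\theta_{n+1}/\theta_n}\le1/a\le1/2\), which gives
\eqref{eq:decay} with \(\rho=3/4\). If ``increasing'' is read weakly and \(p\)
is constant, then \(g(x)=e^{2\pi ix}\) has integral zero, while
\(\abs{A_N^\lambda g}=1\) for all \(N\).
\end{proof}

\end{document}
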